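\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\F{\mathcal F}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Fusion random walks and Brownian motion]{A short proof of the Brownian limit of fusion random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Defosseux's theorem that the random walks in alcoves built from fusion coefficients converge to the radial part of a Brownian motion on a compact simple Lie group. The characters of the universal cover are exact eigenfunctions of both the walk and its limit. Together with Doob's inequality, this gives the functional convergence for every group and every increment, with an explicit diffusion constant.
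\end{abstract}

\section{Introduction}
Since the work of Ph.\ Biane \cite{Biane}, tensor products of representations have been known to produce random walks in Weyl chambers. M.\ Defosseux \cite{Def}, following a suggestion of Ph.\ Bougerol, replaced the tensor product by the level $k$ fusion product and obtained random walks in alcoves. Her Theorem 8.1 states that such a walk, with space scaled by $k$ and time by $k^2$, converges to the radial process of a Brownian motion on a compact Lie group $K$.

The proof in \cite{Def} has three parts. Finite dimensional distributions are computed with characters and with Wehn's central limit theorem on Lie groups. Tightness comes from a comparison with a walk in the Weyl chamber. This step uses the domination of fusion coefficients by Littlewood--Richardson coefficients, Littelmann's path model, the generalized Pitman theorem of Biane, Bougerol and O'Connell \cite{BBO}, and Donsker's theorem. A last argument lifts the limit from conjugacy classes to the alcove, since $K$ need not be simply connected.

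We show that the character identity of the first part is enough for the whole theorem. It says that the value of a character at the present position of the walk is, up to a small error, the conditional expectation of its value a little later. Doob's inequality then bounds the oscillations of the walk in terms of its increments along a fixed finite grid of times, and these are controlled by the finite dimensional convergence. So no comparison process is needed, nor any information on the jumps of the walk. A second order Taylor expansion takes the place of Wehn's theorem. Finally, by using all the characters of the universal cover of $K$, we get convergence in the alcove directly, and the third part disappears.

Section \ref{SU2} illustrates the eigenfunction identity in rank one. Section \ref{Notations} lists the textbook facts that we use. In section \ref{Fusion} we compute the eigenfunctions and eigenvalues of the walk. The theorem is stated and proved in section \ref{Brownian}.

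Several ingredients come from earlier work. Lemma \ref{eigen} is the classical symmetry of the Kac--Peterson matrix \cite[Chapter 13]{Kac}. Its use for finite dimensional distributions is due to Defosseux \cite[Lemma 8.2]{Def}, and we prove again what we need. That finite dimensional convergence of martingales to a continuous limit forces functional convergence is a principle of Loynes \cite{Loynes} and Aldous \cite{Aldous}. Proposition \ref{osc} adapts their idea to our bounded setting, where it has a direct proof of a few lines. For related models of type $A$, Guilhot, Lecouvey and Tarrago \cite{GLT} obtain Berry--Esseen and local limit theorems at a fixed time. Closest to our approach is the work of Offret \cite{Offret}, who proves a functional limit theorem for non-colliding particles on a discrete circle. He derives tightness from martingale arguments for Schur eigenfunctions and from Rouch\'e's theorem, and identifies the limit through the spectral decomposition of its semi-group. The argument below needs neither of the last two tools, and it applies to all root systems and increments.

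\section{The case of $SU(2)$}\label{SU2}
This section is only an illustration. Here the alcove is $[0,1]$ and the normalized characters are
$$\psi_m(x)=\frac{\sin((m+1)\pi x)}{(m+1)\sin(\pi x)},\quad m\in\N.$$
Put $\kappa=k+2$ and $x_i=(i+1)/\kappa$. The walk attached to the standard representation lives on $\{0,\dots,k\}$ and has kernel
$$q(i,j)=\frac{\sin(\pi x_j)}{2\cos(\pi/\kappa)\sin(\pi x_i)}\,1_{\vert i-j\vert=1}.$$
The formula $\sin(u+v)+\sin(u-v)=2\sin u\cos v$ gives
$$\sum_jq(i,j)\psi_m(x_j)=\frac{\cos((m+1)\pi/\kappa)}{\cos(\pi/\kappa)}\,\psi_m(x_i),$$
and the eigenvalue is $1-\frac{\pi^2m(m+2)}{2\kappa^2}+O(\kappa^{-4})$. The same function $\psi_m$ is an eigenfunction, with eigenvalue $-\frac{\pi^2}{2}m(m+2)$, of the generator $\frac12\frac{d^2}{dx^2}+\pi\cot(\pi x)\frac{d}{dx}$ of the limit. The drift is singular at the starting point $0$, but this causes no trouble as long as one only looks at the functions $\psi_m$.

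The characters of $SO(3)$ correspond to even $m$ and do not distinguish $x$ from $1-x$. The identity above holds for odd $m$ too, which is why we shall work on the universal cover.

\section{Notations and classical facts}\label{Notations}
Let $K$ be a compact connected Lie group with simple Lie algebra $\mathfrak k$, and let $\tilde K$ be its universal cover, which is compact. Fix a maximal torus $T$ of $K$ with Lie algebra $\mathfrak t$. We write $W$ for the Weyl group, $R_+$ for a set of positive real roots, $\rho$ for their half sum, $\theta$ for the highest root and $P_+$ for the set of dominant weights of $\mathfrak k$. The invariant inner product $(.\vert.)$ on $\mathfrak k$ is normalized by $(\theta\vert\theta)=2$, and we use it to identify $\mathfrak t^*$ with $\mathfrak t$ (this identification is the map $\nu$ of \cite{Def}). The dual Coxeter number is $h^\vee=1+(\rho\vert\theta)$, and the fundamental alcove is the compact set
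$$A=\{x\in\mathfrak t: 0\le(\alpha\vert x)\le 1 \textrm{ for all }\alpha\in R_+\}.$$
As in \cite{Def}, $\exp(x)$ stands for $e^{2\pi x}$. For $\sigma\in P_+$, let $V_\sigma$ be the irreducible representation of $\tilde K$ with highest weight $\sigma$. For $x\in\mathfrak t$, let $\ch_\sigma(x)$ be the trace of $\exp(x)$ on $V_\sigma$, and put
$$\psi_\sigma(x)=\frac{\ch_\sigma(x)}{\dim V_\sigma},\qquad \Omega(\sigma)=\vert\sigma+\rho\vert^2-\vert\rho\vert^2.$$
Then $\vert\psi_\sigma\vert\le1$ and $\psi_\sigma(-x)=\overline{\psi_\sigma(x)}$. We use three classical facts (see \cite{Brocker,Humphreys}).
\begin{enumerate}
\item[(a)] \emph{Weyl's formulas.} With $J(y,x)=\sum_{w\in W}\det(w)e^{2i\pi(wy\vert x)}$, one has
$$J(\rho,x)\ch_\sigma(x)=J(\sigma+\rho,x),\qquad J(\rho,x)=\prod_{\alpha\in R_+}2i\sin(\pi(\alpha\vert x)).$$
\item[(b)] \emph{The Casimir operator.} If $(Z_i)$ is an orthonormal basis of $\mathfrak k$, then $\Delta=\sum_iZ_i^2$ acts on $V_\sigma$ as the scalar $-\Omega(\sigma)$.
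\item[(c)] \emph{Conjugacy classes.} The map $\exp$ induces a homeomorphism from $A$ onto the space of conjugacy classes of $\tilde K$. By the Peter--Weyl theorem, the linear span $\mathcal E$ of the functions $\psi_\sigma$, $\sigma\in P_+$, is therefore uniformly dense in $C(A)$. It is an algebra, since tensor products split into irreducible representations.
\end{enumerate}

\section{Fusion coefficients and eigenfunctions}\label{Fusion}
Fix a level $k\ge1$. Let $\kappa=k+h^\vee$ and $P_+^k=\{\lambda\in P_+:(\lambda\vert\theta)\le k\}$. For $\lambda\in P_+^k$, the point
$$x_\lambda=\frac{\lambda+\rho}{\kappa}$$
lies in the interior of $A$. The discretized characters are $\chi_\lambda(\sigma)=\ch_\lambda(-x_\sigma)$, and the fusion coefficients $N_{\lambda,\gamma}^\beta$ are defined by
\begin{align}\label{FP}
\chi_\lambda(\sigma)\chi_\gamma(\sigma)=\sum_{\beta\in P_+^k}N_{\lambda,\gamma}^\beta\,\chi_\beta(\sigma),\qquad\lambda,\gamma,\sigma\in P_+^k.
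\end{align}
These coefficients are non negative and $\chi_\lambda(0)>0$ (see \cite{Kac,Def}), so the following definition makes sense.

\begin{defn}[\cite{Def}]
The random walk in $P_+^k$ with increment $\gamma\in P_+^k$ is the Markov chain with kernel
$$q_\gamma(\lambda,\beta)=N_{\lambda,\gamma}^\beta\frac{\chi_\beta(0)}{\chi_\lambda(0)\chi_\gamma(0)}.$$
\end{defn}

\begin{lem}\label{eigen}
Let $\gamma,\sigma\in P_+^k$. Then $\psi_\sigma(x_0)\neq0$, the number $r_k(\sigma)=\psi_\sigma(x_\gamma)/\psi_\sigma(x_0)$ has modulus at most $1$, and
$$\sum_{\beta\in P_+^k}q_\gamma(\lambda,\beta)\psi_\sigma(x_\beta)=r_k(\sigma)\psi_\sigma(x_\lambda),\qquad\lambda\in P_+^k.$$
\end{lem}
\begin{proof}
We have $\psi_\sigma(x_0)=\chi_\sigma(0)/\dim V_\sigma>0$. Put $S(\lambda,\sigma)=J(\lambda+\rho,-x_\sigma)$. Changing $w$ into $w^{-1}$ in the sum shows that $S$ is symmetric. By (a), $S(0,\sigma)\ne0$ and $\chi_\lambda(\sigma)=S(\lambda,\sigma)/S(0,\sigma)$. Hence
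$$\frac{\chi_\lambda(\sigma)}{\chi_\lambda(0)}=\frac{S(\lambda,\sigma)S(0,0)}{S(0,\sigma)S(\lambda,0)}=\frac{\chi_\sigma(\lambda)}{\chi_\sigma(0)}=\frac{\overline{\psi_\sigma(x_\lambda)}}{\psi_\sigma(x_0)}.$$
Divide (\ref{FP}) by $\chi_\lambda(0)\chi_\gamma(0)$, substitute this expression and take conjugates. This gives the identity. It shows that $r_k(\sigma)$ is an eigenvalue of a stochastic matrix, so $\vert r_k(\sigma)\vert\le1$.
\end{proof}

\begin{lem}\label{taylor}
Fix $\gamma,\sigma\in P_+$ and let $c=2\pi^2\Omega(\gamma)/\dim K$. Then
$$\lim_{k\to\infty}k^2(1-r_k(\sigma))=c\,\Omega(\sigma).$$
\end{lem}
\begin{proof}
Let $Z\in\mathfrak k$ act on $V_\sigma$. As $\mathfrak k$ is simple, $\Tr(Z)=0$ and the invariant quadratic form $\Tr(Z^2)$ is a multiple of $\vert Z\vert^2$. Summing over an orthonormal basis and using (b), we find that the factor is $-\Omega(\sigma)\dim V_\sigma/\dim K$. Expanding $e^{2\pi x}$ near $x=0$ then gives
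$$\psi_\sigma(x)=1-\frac{2\pi^2\Omega(\sigma)}{\dim K}\vert x\vert^2+O(\vert x\vert^3).$$
The points $x_\gamma$ and $x_0$ are $O(1/k)$, and $\vert x_\gamma\vert^2-\vert x_0\vert^2=\Omega(\gamma)/\kappa^2$. Thus $r_k(\sigma)=1-c\,\Omega(\sigma)/\kappa^2+O(k^{-3})$.
\end{proof}

\section{Brownian motion and the limit theorem}\label{Brownian}
For $c>0$, the Brownian motion $(\tilde b_t)_{t\ge0}$ on $\tilde K$ with parameter $c$ is the diffusion with generator $c\Delta$ started at the identity. It is the continuous, conjugation invariant L\'evy process whose normalized characters have expectations $e^{-ct\Omega(\sigma)}$. Its projection $(b_t)_{t\ge0}$ is the Brownian motion on $K$ with parameter $c$. The \emph{radial process} $(a_t)_{t\ge0}$ is defined by the condition that $a_t\in A$ and $\exp(a_t)$ is conjugate to $\tilde b_t$. By (c), it is continuous and $a_0=0$.

This is the radial process of \cite{Def} also when $K\ne\tilde K$. It is obtained there by lifting $(b_t)_{t>0}$ through the covering of the regular set of $K$ by $K/T\times\mathrm{int}(A)$, in such a way that the second component starts from $0$. Now $K/T\times\mathrm{int}(A)$ is identified with the regular set of $\tilde K$ by $(gT,x)\mapsto g\exp(x)g^{-1}$, and the lift in question is $\tilde b$.

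By (b), the operator by which an increment $\tilde b_t^{-1}\tilde b_u$ acts on $V_\sigma$ has mean $e^{-c(u-t)\Omega(\sigma)}\mathrm{Id}$. This increment is independent of the past, so for every $\sigma\in P_+$,
\begin{align}\label{cont}
\E\big[\psi_\sigma(a_u)\,\big\vert\,\tilde b_s,\,s\le t\big]=e^{-c(u-t)\Omega(\sigma)}\psi_\sigma(a_t),\qquad t\le u.
\end{align}

Fix a dominant weight $\gamma\ne0$ (for $\gamma=0$ the walk does not move). For $n$ large enough, let $(\Lambda^{(n)}_m)_{m\ge0}$ be the random walk in $P_+^{[\sqrt n]}$ with increment $\gamma$, started at $0$. We equip the space $\mathcal D(\R_+,\mathfrak t)$ of c\`adl\`ag paths with the topology of uniform convergence on compact sets.

\begin{theo}[{\cite[Theorem 8.1]{Def}}]\label{main}
As $n\to\infty$, the process $(\frac1{\sqrt n}\Lambda^{(n)}_{[nt]})_{t\ge0}$ converges in distribution in $\mathcal D(\R_+,\mathfrak t)$ to the radial process $(a_t)_{t\ge0}$ of the Brownian motion on $K$ with parameter $c=2\pi^2\Omega(\gamma)/\dim K$.
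\end{theo}

We deduce the theorem from lemma \ref{findim} and proposition \ref{osc}. Both concern the $A$-valued process
$$X^n_t=\frac{\Lambda^{(n)}_{[nt]}+\rho}{[\sqrt n]+h^\vee},$$
whose natural filtration is denoted by $(\F^n_t)$. Any given $\sigma\in P_+$ belongs to $P_+^{[\sqrt n]}$ for $n$ large. Writing $z_n=r_{[\sqrt n]}(\sigma)$, we then get from lemmas \ref{eigen} and \ref{taylor}
\begin{gather}
\E\big[\psi_\sigma(X^n_u)\,\big\vert\,\F^n_t\big]=z_n^{[nu]-[nt]}\,\psi_\sigma(X^n_t),\qquad t\le u,\label{disc}\\
\vert z_n\vert\le1,\qquad \lim_{n\to\infty}n(1-z_n)=c\,\Omega(\sigma).\label{rate}
\end{gather}
Nothing else about the transitions of the walk will be used.

\begin{lem}\label{findim}
The finite dimensional distributions of $X^n$ converge to those of $a$.
\end{lem}
\begin{proof}
By (c) and the Stone--Weierstrass theorem, it suffices to prove that
$$\E\prod_{i=0}^pf_i(X^n_{t_i})\longrightarrow\E\prod_{i=0}^pf_i(a_{t_i})$$
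for $0=t_0\le\dots\le t_p$ and $f_0,\dots,f_p\in\mathcal E$. For $p=0$ this holds because $X^n_0\to0$. For $p\ge1$ we may assume by linearity that $f_p=\psi_\sigma$. Condition on the past at time $t_{p-1}$, using (\ref{disc}) and (\ref{cont}). On both sides the last factor disappears and $f_{p-1}$ is replaced by $f_{p-1}\psi_\sigma\in\mathcal E$. The left side is multiplied by $z_n^{[nt_p]-[nt_{p-1}]}$ and the right side by $e^{-c(t_p-t_{p-1})\Omega(\sigma)}$. By (\ref{rate}) the first number converges to the second, and we conclude by induction on $p$.
\end{proof}

For a path $y$ and $\delta>0$, let $y^\delta$ be the step path $y^\delta_t=y_{\delta[t/\delta]}$.

\begin{prop}\label{osc}
For every $\tau>0$ and $f\in C(A)$,
$$\omega(f):=\limsup_{\delta\to0}\,\limsup_{n\to\infty}\,\E\sup_{t\le\tau}\big\vert f(X^n_t)-f(X^{n,\delta}_t)\big\vert=0.$$
\end{prop}
\begin{proof}
The map $\omega$ is a seminorm and $\omega(f)\le2\Vert f\Vert_\infty$. By (c) we may therefore take $f=\psi_\sigma$. For a path $y$ in $A$, put
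$$D_\delta(y)=\max_{0\le j\le\tau/\delta}\big\vert f(y_{(j+1)\delta})-f(y_{j\delta})\big\vert.$$
Let $t\le\tau$, and let $s=\delta[t/\delta]$ and $u=s+\delta$ be the grid points around $t$. By (\ref{disc}),
$$f(X^n_t)-f(X^n_s)=\E\big[f(X^n_u)-f(X^n_s)\,\big\vert\,\F^n_t\big]+\big(1-z_n^{[nu]-[nt]}\big)f(X^n_t).$$
Since $\vert f\vert\le1$, $\vert z_n\vert\le1$ and $[nu]-[nt]\le n\delta+1$, it follows that
$$\big\vert f(X^n_t)-f(X^{n,\delta}_t)\big\vert\le\E\big[D_\delta(X^n)\,\big\vert\,\F^n_t\big]+(n\delta+1)\vert1-z_n\vert.$$
The first term on the right is a martingale in $t$. By Doob's $L^2$ inequality, the mean of its supremum is at most $2\,\E[D_\delta(X^n)^2]^{1/2}$. For fixed $\delta$, $D_\delta$ is a bounded continuous function of finitely many values of the path. Lemma \ref{findim} and (\ref{rate}) thus give
$$\limsup_{n\to\infty}\,\E\sup_{t\le\tau}\big\vert f(X^n_t)-f(X^{n,\delta}_t)\big\vert\le2\,\E[D_\delta(a)^2]^{1/2}+c\,\Omega(\sigma)\delta.$$
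As $a$ has continuous paths and $D_\delta\le2$, the right side tends to $0$ with $\delta$ by dominated convergence.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}.}
Since $A$ is bounded, $\frac1{\sqrt n}\Lambda^{(n)}_{[nt]}-X^n_t$ is $O(n^{-1/2})$, with a deterministic bound uniform in $t$. So it is enough to treat $X^n$. The topology of $\mathcal D(\R_+,\mathfrak t)$ is given by the metric
$$d(y,y')=\sum_{\tau=1}^\infty2^{-\tau}\min\big(1,\sup_{t\le\tau}\vert y_t-y'_t\vert\big).$$
Each of our processes is either continuous or constant on the intervals of a fixed grid, so it takes its values in a separable subspace and is Borel measurable. By the portmanteau theorem, we have to show that $\E F(X^n)\to\E F(a)$ for every bounded $1$-Lipschitz function $F$. For any $\delta>0$,
$$\vert\E F(X^n)-\E F(a)\vert\le\E\,d(X^n,X^{n,\delta})+\vert\E F(X^{n,\delta})-\E F(a^\delta)\vert+\E\,d(a^\delta,a).$$
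Let $n\to\infty$ and then $\delta\to0$. The first term tends to $0$ by proposition \ref{osc}, applied to the coordinate functions on $A$. The second tends to $0$ for each $\delta$ by lemma \ref{findim}, because $F(y^\delta)$ is a bounded continuous function of $(y_{j\delta})_{j\ge0}\in A^{\N}$ for the product topology. The third tends to $0$ because $a$ is continuous. \qed

\medskip
The starting point was used only for the case $p=0$ of lemma \ref{findim}. If the walks start instead from points such that $\frac1{\sqrt n}\Lambda_0^{(n)}\to x\in A$, the same proof gives convergence to the radial part of $(\exp(x)\tilde b_t)_{t\ge0}$.

\begin{thebibliography}{99}
\bibitem{Aldous} D. Aldous, \emph{Stopping times and tightness. II}, Ann. Probab. 17 (1989), 586--595.
\bibitem{Biane} Ph. Biane, \emph{Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields 89 (1991), 117--129.
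\bibitem{BBO} Ph. Biane, Ph. Bougerol and N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. 130 (2005), 127--167.
\bibitem{Brocker} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Springer, 1985.
\bibitem{Def} M. Defosseux, \emph{Fusion coefficients and random walks in alcoves}, arXiv:1307.3830 (2013). Statement numbers refer to this preprint.
\bibitem{GLT} J. Guilhot, C. Lecouvey and P. Tarrago, \emph{Quantum cohomology of the Grassmannian and unitary Dyson Brownian motion}, arXiv:2211.12836 (2022).
\bibitem{Humphreys} J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.
\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{Loynes} R. M. Loynes, \emph{A criterion for tightness for a sequence of martingales}, Ann. Probab. 4 (1976), 859--862.
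\bibitem{Offret} Y. Offret, \emph{From maximal entropy exclusion process to unitary Dyson Brownian motion and free unitary hydrodynamics}, arXiv:2603.03910 (2026).
\end{thebibliography}
\end{document}
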